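\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{On the subquotients of cyclotomic Hecke algebras \\
of type $G(m,1,n)$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hn}{{\mathcal H}_n}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}
\maketitle

\begin{abstract}
We prove that every split finite dimensional algebra whose quiver has no
oriented cycles is a subquotient of a cyclotomic Hecke algebra. The field,
the root of unity and the other parameters are arbitrary and fixed in advance.
In particular the result holds for symmetric groups in each positive
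characteristic. In characteristic zero or large characteristic, and at roots
of unity of order at least four, every split local algebra occurs as well.
\end{abstract}

\footnotetext{A.M.S. subject classification, 20C08, 20C30, 20G43, 16G20}

\section{Introduction}

The simple modules of the cyclotomic Hecke algebras of type $G(m,1,n)$ were
classified in terms of crystal graphs in \cite{A1}\cite{AM}. Ariki \cite{A2}
then showed that the Specht modules which give rise to them are exactly those
labelled by Kleshchev multipartitions. The next question is how the simple
modules are glued together. In other words, we choose some Kleshchev
multipartitions, and ask what the endomorphism algebra of the sum of the
corresponding projective covers can look like.

There is evidence in two directions. The algebras are cellular \cite{DJM} and
graded \cite{BK}, and the Kleshchev--Martin conjecture, which is the subject of
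the recent preprint \cite{KM}, concerns the absence of loops in their quivers.
These are restrictions. On the other hand, most blocks of type $A$ are wild
\cite{EN}, and even strictly wild \cite{S}. Their decomposition numbers depend
on unexpectedly large primes \cite{W}, and the leading coefficients of
Kazhdan--Lusztig polynomials, which govern extensions, can be exponentially
large \cite{GLTV}. Among these results, strict wildness is the closest to ours.
But it says little about the question above, because the embeddings of module
categories which it provides do not send simple modules to simple modules. A
strictly wild algebra may have just two simple modules and radical square zero.

We therefore ask which algebras are {\it subquotients} of Hecke algebras, that
is, quotients of the endomorphism algebras just described. For such an algebra,
each simple module is one of the modules $D^{\underline\lambda}$. The purpose of
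this paper is to show that a form of Murphy's law, in the sense of \cite{V},
holds here. Over any field and at any root of unity, {\it every split algebra
whose quiver has no oriented cycles occurs}, whatever its relations are
(Theorem \ref{main theorem}). This includes the group algebras of symmetric
groups in any fixed characteristic $p>0$. We also treat quivers with oriented
cycles. If the characteristic is zero or large, and the order of the root of
unity is not too small, every split algebra whose arrows are loops or join
neighbouring vertices of a line occurs (Theorem \ref{linear theorem}). In
particular, every split local algebra is then a quotient of the endomorphism
ring of an indecomposable projective module.

This falls short of the statement that every split algebra occurs. Oriented
cycles in small characteristic, and general quivers with oriented cycles, are
left open. Nor do we obtain new decomposition numbers.

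Both proofs start from a theorem of Evseev \cite{E}, conjectured by Turner
\cite{T} and extending \cite{CK}, which locates wreath products inside Rouquier
blocks. We pass from these to generalized Schur algebras, as in
\cite{T}\cite{EK}. For the first theorem we truncate by highest weights, with a
bound that moves with the degree. What is left is a path algebra whose arrows
are indecomposable permutations, and it does not depend on the characteristic.
For the second theorem we use the invariant theory of matrices of Procesi and
Razmyslov \cite{P}\cite{R}.

\section{Preliminaries}

Let $k$ be a field of characteristic $p\ge0$, let $q\in k^\times$, and let
$u_1,\dots,u_m\in k$. The {\bf cyclotomic Hecke algebra} $\Hn$ has generators
$T_0,\dots,T_{n-1}$ and relations
\[
\begin{array}{c}
(T_0-u_1)\cdots(T_0-u_m)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1),\\[4pt]
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_j=T_jT_i\quad(j\ge i+2),\\[4pt]
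T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\ge1).
\end{array}
\]
We assume throughout that $1+q+\dots+q^{e-1}=0$ for some $e\ge2$, and we take
$e$ minimal. The quotient of $\Hn$ by $T_0-u_1$ is the Hecke algebra $H_n$ of
the symmetric group $\Sy_n$. If $q=1$, then $e=p$ and $H_n=k\Sy_n$.

Let $D^{\underline\lambda}$ be the quotient of the Specht module
$S^{\underline\lambda}$ by the radical of its bilinear form. The non-zero
$D^{\underline\lambda}$ are the simple $\Hn$-modules \cite{DJM}, and we write
$P^{\underline\lambda}$ for their projective covers. The following theorem is
used only to name them.

\begin{thm}[\cite{A2}]\label{Ariki}
If $q\ne1$ and the $u_i$ are powers of $q$, then $D^{\underline\lambda}\ne0$
exactly when $\underline\lambda$ is a Kleshchev multipartition.
\end{thm}

Unless otherwise stated, algebras and modules are finite dimensional. An algebra
$B$ is {\bf split} if its simple modules have endomorphism ring $k$. Its basic
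algebra is then a quotient of the path algebra of its quiver. We call a split
algebra {\bf triangular} if the quiver has no oriented cycles, and {\bf linear}
if the vertices can be numbered $1,\dots,s$ in such a way that every arrow
$i\to j$ has $|i-j|\le1$. Loops and multiple arrows are allowed in the latter
case. Thus every split algebra with at most two simple modules is linear.

\begin{defn}
An algebra $B$ is a {\bf subquotient} of an algebra $A$ if there are an
idempotent $f\in A$ and an ideal $I$ of $fAf$ such that $B$ is Morita equivalent
to $fAf/I$.
\end{defn}

\begin{lemma}\label{formal}
\begin{description}
\item[{\rm(1)}] A subquotient of a subquotient of $A$ is a subquotient of $A$.
\item[{\rm(2)}] Let $B$ be a basic subquotient of $A$ with $s$ simple modules.
Then $B$ is a quotient of $fAf$, where $Af$ is a direct sum of $s$ pairwise
non-isomorphic indecomposable projective modules.
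\item[{\rm(3)}] If $A'\cong fAf/I$, then
$A'\wr\Sy_d={A'}^{\otimes d}\rtimes\Sy_d$ is a subquotient of $A\wr\Sy_d$.
\end{description}
\end{lemma}
(Proof) A Morita equivalence matches projective modules and ideals, and it
induces Morita equivalences of the corresponding idempotent truncations and
quotients. Orthogonal primitive idempotents lift to orthogonal primitive
idempotents along a surjection of algebras. These facts give (1) and (2). For
(3), truncate by $f^{\otimes d}$.
$\blacksquare$

\bigskip
\noindent
{\bf Problem}\; Which split algebras are subquotients of $\Hn$ for some $n$?

\bigskip
Let $W$ be the principal block of $H_e$. We use the following result.

\begin{thm}[{\cite[Theorem 1.1]{E}}]\label{Evseev}
For each $d\ge1$, a Rouquier block of weight $d$ of $H_n$, for suitable $n$, has
an idempotent truncation which is Morita equivalent to $W\wr\Sy_d$. This holds
over any field.
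\end{thm}

The algebra $W$ is the Brauer tree algebra of a line with $e-1$ edges and no
exceptional vertex (see \cite{U}\cite{E}). Hence the endomorphism ring of each
indecomposable projective $W$-module is the algebra of {\bf dual numbers}
$C=k[c]/(c^2)$. Let $\Omega_v$ be the quiver with vertices $1,\dots,v$ and one
arrow in each direction between $i$ and $i+1$. Let $Z_v$ be its path algebra
modulo all paths of length two. If $2\le v\le e-1$, then $Z_v$ is a quotient of
the basic algebra of $W$. Lemma \ref{formal} now gives the following.

\begin{cor}\label{wreath}
For each $d$ there is an $n$ such that $C\wr\Sy_d$, and $Z_v\wr\Sy_d$ for
$2\le v\le e-1$, are subquotients of $H_n$, and hence of $\Hn$.
\end{cor}

\section{Schur algebra over the dual numbers}

Fix $N\ge d$, and write the elements of $M_N(C)$ as $g+cY$ with $g,Y\in M_N(k)$.
Put
\[
\Sc=\bigl(M_N(C)^{\otimes d}\bigr)^{\Sy_d}=\bigoplus_{r\ge0}\Sc_r,
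\]
graded by the degree in $c$. The space $\Sc_r$ is dual to the space of
polynomials in the entries of $g$ and $Y$ which have degree $d-r$ in $g$ and
degree $r$ in $Y$. The product of $\Sc$ is dual to matrix multiplication.

The subalgebra $\Sc_0$ is the classical Schur algebra, for which we refer to
\cite{G}. Its modules are the polynomial representations of $G=GL_N$ of degree
$d$. We write $\xi_\eta$ for the idempotent of a weight $\eta\in{\mathbb Z}^N$,
with $\xi_\eta=0$ unless $\eta$ is a composition of $d$. We write
$\Delta(\lambda)$ and $L(\lambda)$ for the Weyl module and the simple module of
a partition $\lambda$. For $\omega=(1^d,0^{N-d})$, the orbit sums of the tensors
$c^{i_1}E_{\sigma(1),1}\otimes\dots\otimes c^{i_d}E_{\sigma(d),d}$ form a basis
of $\xi_\omega\Sc\xi_\omega$, and multiplying them shows that
\begin{equation}\label{corner}
\xi_\omega\Sc\xi_\omega\cong C\wr\Sy_d .
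\end{equation}
If the columns of $\lambda$ have distinct lengths, then
$\xi_\omega L(\lambda)\ne0$ in every characteristic \cite[(6.4b)]{G}.

Let $\ell=p$ if $p>0$, and $\ell=2$ if $p=0$. The {\bf content} of the node in
row $a$ and column $b$ is $b-a$. Let $\psi(\lambda)$ be the number of nodes of
$\lambda$ whose content is divisible by $\ell$. If $L(\mu)$ is a composition
factor of $\Delta(\alpha)$, then $\psi(\alpha)=\psi(\mu)$. This is trivial for
$p=0$. For $p>0$ it holds because $\alpha$ and $\mu$ have the same $p$-core
\cite[Theorem 5.37]{M}.

\begin{lemma}\label{blocks}
Let $f,f'\in\Sc_0$ be primitive idempotents belonging to $L(\lambda)$ and
$L(\mu)$. If $f'\Sc_rf\ne0$, then $|\psi(\mu)-\psi(\lambda)|\le r$.
\end{lemma}
(Proof) By the Cauchy identity, the character of $\Sc_r$ for the left and right
actions of $G$ is
\[
\sum_{|\kappa|=d-r,\ |\nu|=r}
s_\kappa(x)s_\nu(x)\,s_\kappa(y)s_\nu(y).
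\]
This is a non-negative combination of products $s_\alpha(x)s_\beta(y)$ in which
$\alpha$ and $\beta$ both contain some $\kappa$ of size $d-r$. For such a pair,
$\psi(\alpha)$ and $\psi(\beta)$ lie between $\psi(\kappa)$ and
$\psi(\kappa)+r$. The dimension of $f'\Sc_rf$ is the coefficient of
${\rm ch}L(\mu)(x)\,{\rm ch}L(\lambda)(y)$ in the character. If it is non-zero,
one of these pairs satisfies $[\Delta(\alpha):L(\mu)]\ne0$ and
$[\Delta(\beta):L(\lambda)]\ne0$. Then $\psi(\mu)=\psi(\alpha)$ and
$\psi(\lambda)=\psi(\beta)$.
$\blacksquare$

\bigskip
For a weight $\eta$ put $|\eta|_z=\eta_1+\dots+\eta_z$. We write
$\eta\trianglelefteq\lambda$ if $|\eta|_z\le|\lambda|_z$ for all $z$. For a
partition $\lambda$, let $J_\lambda$ be the ideal of $\Sc_0$ generated by the
$\xi_\eta$ with $\eta\not\trianglelefteq\lambda$. It is already generated by
those for which $\eta$ is a partition. Indeed, sorting $\eta$ replaces
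$\xi_\eta$ by a conjugate idempotent and does not decrease any $|\eta|_z$.

We regard $GL_N(C)$ as an algebraic group over $k$, and use its algebra of
distributions \cite[I.7]{J}. Let $T$, $U^+$ and $U^-$ be the diagonal, upper
unitriangular and lower unitriangular subgroups of $G$, and let
$A=\{1+cY\}$. The algebra $\Dist(A)$ is commutative. It has a basis of
{\bf monomials} $\prod x_{ab}^{(n_{ab})}$, dual to the monomials
$\prod Y_{ab}^{n_{ab}}$. The element $x_{ab}$ has degree $1$ and weight
$\epsilon_a-\epsilon_b$.

A polynomial is determined by its Taylor series at the identity, so the graded
homomorphism $\Dist(GL_N(C))\to\Sc$ is surjective. We use the same symbol for a
distribution and its image. Multiplication
$U^-\times A\times T\times U^+\to GL_N(C)$ is an open immersion. Therefore
\begin{equation}\label{PBW}
\Sc\ \mbox{ is the image of }\ \Dist(U^-)\,\Dist(A)\,\Dist(T)\,\Dist(U^+).
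\end{equation}

\begin{lemma}\label{span}
Let $\lambda$ and $\mu$ be partitions of $d$. Below, $x$ runs through the
monomials of degree $r$, and $y^\pm$ through the weight vectors of
$\Dist(U^\pm)$.
\begin{description}
\item[{\rm(1)}] Modulo $\Sc_rJ_\lambda$, the space $\Sc_r\xi_\lambda$ is spanned
by the elements $y^-x\xi_\lambda$. In particular, if
$\xi_\theta\Sc_r\xi_\lambda\not\subset\Sc_rJ_\lambda$, then
$|\theta|_z\le|\lambda|_z+r$ for all $z$.
\item[{\rm(2)}] Modulo $J_\mu\Sc_r$, the space $\xi_\mu\Sc_r$ is spanned by the
elements $\xi_\mu xy^+$.
\item[{\rm(3)}] Modulo $J_\mu\Sc_r+\Sc_rJ_\lambda$, the space
$\xi_\mu\Sc_r\xi_\lambda$ is spanned by the elements $\xi_\mu x\xi_\lambda$ with
$x$ of weight $\mu-\lambda$.
\end{description}
\end{lemma}
(Proof) If $y^+$ has weight $\beta\ne0$, then
$y^+\xi_\lambda=\xi_{\lambda+\beta}y^+\xi_\lambda\in J_\lambda$. Similarly
$\xi_\mu y^-\in J_\mu$ if $y^-$ has non-zero weight. The algebra $\Dist(T)$ acts
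by scalars on weight idempotents. Now (\ref{PBW}) gives the three spanning
statements. For the last assertion of (1), note that each factor $x_{ab}$ raises
$|\cdot|_z$ by at most one, and that $y^-$ does not raise it.
$\blacksquare$

\bigskip
To prove linear independence we need functions. We say that a polynomial $F$ on
$M_N(C)$ has {\bf type} $(\mu,\lambda)$ if
\[
F(n^-tXt'n^+)=\mu(t)\lambda(t')F(X)\qquad(n^\pm\in U^\pm,\ t,t'\in T).
\]
Types add under multiplication.

\begin{lemma}\label{vanish}
Let $F$ have degree $d$ and type $(\mu,\lambda)$, and regard it as a linear form
on $\Sc$. Then $F(\xi_\mu x\xi_\lambda)=F(x)$ for $x\in\Sc$, and $F$ vanishes on
$J_\mu\Sc+\Sc J_\lambda$.
\end{lemma}
(Proof) The first statement expresses the weights of $F$. Under right
translation, $F$ is a $U^+$-fixed vector of weight $\lambda$. All weights of the
$G$-module which it generates are thus $\trianglelefteq\lambda$, and $J_\lambda$
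annihilates this module. Since $(yF)(x)=F(xy)$, we have $F(\Sc J_\lambda)=0$.
Transposing matrices gives $F(J_\mu\Sc)=0$.
$\blacksquare$

\bigskip
Let $\varpi_a=\epsilon_1+\dots+\epsilon_a$ be a column of length $a$. The top
left $a\times a$ minor $\delta_a(g)$ has type $(\varpi_a,\varpi_a)$. Let
$g_1,g_2,\dots$ be the columns of $g$. Define a row vector $\rho_a(g)$ by
requiring that, for each column vector $y$, the scalar $\rho_a(g)y$ be the
determinant of the first $a$ rows of $(g_1,\dots,g_{a-1},y)$. Put
\[
F_{ab}(g+cY)=\rho_a(g)\,Y\,\rho_b(g^{\rm T})^{\rm T}.
\]
Row and column operations show that
$\rho_a(n^-tg)\,n^-t=\varpi_a(t)\rho_a(g)$ and
$\rho_a(gtn^+)=\varpi_{a-1}(t)\rho_a(g)$. It follows that
\begin{equation}\label{Fab}
F_{ab}\ \mbox{ has type }\ (\varpi_a+\varpi_{b-1},\ \varpi_{a-1}+\varpi_b),
\qquad F_{ab}(1+cY)=Y_{ab}.
\end{equation}
The polynomial $F_{ab}$ has degree $a+b-1$ and is linear in $Y$.

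\section{The proof of the theorems}

We begin with the algebra which will appear as a subquotient. For integers
$0\le i\le j\le w$, let $\Sy(i,j]$ be the set of permutations of
$\{i+1,\dots,j\}$. It has one element if $i=j$. Let $\Pi_w$ have as a basis the
triples $(j,\sigma,i)$ with $\sigma\in\Sy(i,j]$, with product
\[
(j,\tau,l)(l',\sigma,i)=\delta_{ll'}\,(j,\sigma\sqcup\tau,i).
\]
The next lemma rests on the classical factorization of a permutation into
indecomposable ones \cite{C}.

\begin{lemma}\label{free}
Let $B$ be a triangular algebra with $s\ge2$ simple modules and at most $h$
arrows between any two vertices. If $(K-1)!\ge h$ and $w=(s-1)K$, then $B$ is a
subquotient of $\Pi_w$.
\end{lemma}
(Proof) Truncate $\Pi_w$ to the vertices $0,K,\dots,(s-1)K$. For $i<j$, call
$\sigma\in\Sy(iK,jK]$ an arrow if it stabilizes none of the sets
$\{iK+1,\dots,lK\}$ with $i<l<j$. Cutting a permutation at all stable sets of
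this form writes it as a product of arrows, and this is its only such
expression. So the truncation is the path algebra on these arrows. Any $\sigma$
with $\sigma(iK+1)=jK$ is an arrow, so there are at least $(K-1)!$ arrows from
$iK$ to $jK$.

We may number the vertices of $B$ so that all its arrows increase the number.
Sending the superfluous arrows to zero, we see that the basic algebra of $B$ is
a quotient of this path algebra.
$\blacksquare$

\bigskip
Now fix $w\ge1$. Let $\lambda^0$ be the partition with $2w$ columns, of lengths
\[
c_t=2\ell(2w+1-t)+t-1\qquad(1\le t\le 2w).
\]
Its size is
\begin{equation}\label{size}
d=2\ell w(2w+1)+w(2w-1),
\end{equation}
and we take $N=d$. For $1\le t\le w$ put $a_t=c_{2w+1-t}+1$ and $b_t=c_t$. Since
$c_t-c_{t+1}=2\ell-1\ge3$, we have
\[
a_1<a_2<\dots<a_w<b_w<\dots<b_2<b_1 .
\]
For $0\le i\le w$, define
\[
\lambda^i=\lambda^0+\sum_{t=1}^i(\epsilon_{a_t}-\epsilon_{b_t}).
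\]
Thus step $t$ moves the last node of column $t$ to the end of column $2w+1-t$.
Each $\lambda^i$ is a partition whose columns have distinct lengths. The removed
nodes have content congruent to $1$ modulo $\ell$, and the added nodes have
content congruent to $0$. Hence
\begin{equation}\label{psi}
\psi(\lambda^i)=\psi(\lambda^0)+i .
\end{equation}
We shall also use the formula
\begin{equation}\label{partial}
|\lambda^i|_z=|\lambda^0|_z+\#\{\,t\le i\mid a_t\le z<b_t\,\}.
\end{equation}

We abbreviate $\xi_i=\xi_{\lambda^i}$ and $J_i=J_{\lambda^i}$. For $i\le j$, put
\[
K_{ji}=J_j\Sc_{j-i}+\Sc_{j-i}J_i .
\]
For $\sigma\in\Sy(i,j]$, put
\[
x_\sigma=\xi_j\Bigl(\prod_{t=i+1}^jx_{a_t,b_{\sigma(t)}}\Bigr)\xi_i .
\]

\begin{lemma}\label{basis}
The elements $x_\sigma$, for $\sigma\in\Sy(i,j]$, form a basis of
$\xi_j\Sc_{j-i}\xi_i$ modulo $\xi_jK_{ji}\xi_i$.
\end{lemma}
(Proof) The weight $\lambda^j-\lambda^i$ has $j-i$ entries equal to $1$ and
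$j-i$ entries equal to $-1$. A monomial of degree $j-i$ has this weight only if
it matches the rows $a_{i+1},\dots,a_j$ bijectively with the rows
$b_{i+1},\dots,b_j$. So the $x_\sigma$ span, by Lemma \ref{span}(3).

Among the columns of $\lambda^i$ are those of lengths $a_t-1$ and $b_t$, for
$i<t\le j$. Replacing them by columns of lengths $a_t$ and $b_t-1$ gives
$\lambda^j$. Put
\[
F_\sigma=\prod_{t=i+1}^jF_{a_t,b_{\sigma(t)}}\cdot\prod_a\delta_a ,
\]
where $a$ runs through the lengths of the remaining columns of $\lambda^i$. By
(\ref{Fab}), $F_\sigma$ has degree $d$ and type $(\lambda^j,\lambda^i)$, and
$F_\sigma(1+cY)=\prod_t Y_{a_t,b_{\sigma(t)}}$. By Lemma \ref{vanish}, it
vanishes on $K_{ji}$ and satisfies $F_\sigma(x_\tau)=\delta_{\sigma\tau}$. This
proves independence.
$\blacksquare$

\bigskip
The main point is that truncating in an intermediate degree imposes no further
relations. This is where the nesting of the intervals $[a_t,b_t)$ is used.

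\begin{lemma}\label{middle}
For $i\le l\le j$ we have
$\xi_j\Sc_{j-l}\,J_l\,\Sc_{l-i}\xi_i\subset K_{ji}$.
\end{lemma}
(Proof) We may assume $i<l<j$. Let $\eta$ be a weight, and suppose that
$X\in\xi_j\Sc_{j-l}\xi_\eta$ and $X'\in\xi_\eta\Sc_{l-i}\xi_i$ satisfy
$XX'\notin K_{ji}$. It suffices to show that $\eta\trianglelefteq\lambda^l$.

By Lemma \ref{span}(2) we may assume that $X=\xi_jxy^+\xi_\eta$, where $x$ is a
monomial of degree $j-l$ and $y^+\in\Dist(U^+)$ is a weight vector. Let $\beta$
be the weight of $x$, and put $\theta=\lambda^j-\beta$. As $X\ne0$, the weight
of $y^+$ is $\theta-\eta$. Hence $\eta\trianglelefteq\theta$.

The element $y^+X'$ lies in $\xi_\theta\Sc_{l-i}\xi_i$. It does not lie in
$\Sc_{l-i}J_i$, because $XX'\notin K_{ji}$. By Lemma \ref{span}(1),
\begin{equation}\label{first}
|\theta|_z\le|\lambda^i|_z+l-i\qquad\mbox{for all }z.
\end{equation}
Take $z=a_w$. Then $|\lambda^j|_z=|\lambda^i|_z+j-i$ by (\ref{partial}), so that
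$|\beta|_z\ge j-l$. Since $x$ has only $j-l$ factors, each factor $x_{ab}$
satisfies $a\le a_w<b$. Thus $\beta$ is a sum of positive roots, and
\begin{equation}\label{second}
|\theta|_z\le|\lambda^j|_z\qquad\mbox{for all }z.
\end{equation}

Now let $z$ be arbitrary. If $a_l\le z<b_l$, then $a_t\le z<b_t$ for all
$t\le l$. So $|\lambda^l|_z=|\lambda^i|_z+l-i$, and (\ref{first}) gives
$|\theta|_z\le|\lambda^l|_z$. Otherwise $z$ lies in none of the intervals
$[a_t,b_t)$ with $t\ge l$. So $|\lambda^l|_z=|\lambda^j|_z$, and (\ref{second})
gives the same inequality. We conclude that
$\eta\trianglelefteq\theta\trianglelefteq\lambda^l$.
$\blacksquare$

\begin{prop}\label{key}
Over any field, $\Pi_w$ is a subquotient of $C\wr\Sy_d$, where $d$ is given by
{\rm(\ref{size})}.
\end{prop}
(Proof) Let $\widehat\Sc$ be the algebra of triangular matrices
$(X_{ji})_{0\le i\le j\le w}$ with $X_{ji}\in\Sc_{j-i}$. Let $I$ be the ideal
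generated by the spaces $J_l$, placed in the diagonal positions $(l,l)$. The
$(j,i)$ entry of $I$ is $\sum_l\Sc_{j-l}J_l\Sc_{l-i}$. Put
$\hat\xi={\rm diag}(\xi_0,\dots,\xi_w)$. By Lemma \ref{middle}, the $(j,i)$
entry of $\hat\xi I\hat\xi$ is $\xi_jK_{ji}\xi_i$. By Lemma \ref{basis}, the
$x_\sigma$ therefore form a basis of $\hat\xi(\widehat\Sc/I)\hat\xi$. Since
$\Dist(A)$ is commutative, we have $x_\tau x_\sigma=x_{\sigma\sqcup\tau}$ for
$\sigma\in\Sy(i,l]$ and $\tau\in\Sy(l,j]$. Thus
\[
\hat\xi(\widehat\Sc/I)\hat\xi\cong\Pi_w .
\]

Write $\xi_i$ as a sum of orthogonal primitive idempotents of $\Sc_0$. Exactly
one of them, say $f_i$, belongs to $L(\lambda^i)$. Each of the others belongs to
some $L(\nu)$ with $\nu$ strictly dominating $\lambda^i$, and so lies in
$\Sc_0\xi_\nu\Sc_0\subset J_i$. Hence $\xi_i\equiv f_i$ modulo $J_i$. It follows
that $\Pi_w$ is a quotient of the algebra
\[
\Gamma_0=\bigoplus_{i\le j}f_j\Sc_{j-i}f_i .
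\]

Put $f=f_0+\dots+f_w$ and $\Gamma=f\Sc f$. Give $f_j\Sc_rf_i$ the new degree
$r-(j-i)$. This is an algebra grading of $\Gamma$. By Lemma \ref{blocks} and
(\ref{psi}), we have $f_j\Sc_rf_i=0$ unless $r\ge|j-i|$. So the new grading is
non-negative, and its degree zero part is $\Gamma_0$. Therefore $\Gamma_0$ is a
quotient of $\Gamma$.

Finally, the modules $L(\lambda^i)$ are pairwise non-isomorphic, and
$\xi_\omega L(\lambda^i)\ne0$ because the columns of $\lambda^i$ have distinct
lengths. So $\Sc_0f$ is a direct summand of $\Sc_0\xi_\omega$, and $f$ is
conjugate to an idempotent of $\xi_\omega\Sc_0\xi_\omega$. By (\ref{corner}),
$\Gamma$ is isomorphic to an idempotent truncation of $C\wr\Sy_d$.
$\blacksquare$

\bigskip
We turn to oriented cycles. Write $k\Omega_v^{\le D}$ for the path algebra of
$\Omega_v$ modulo the paths of length greater than $D$.

\begin{prop}\label{generic}
Given $v\ge2$ and $D\ge1$, there are integers $d$ and $p_0$ such that
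$k\Omega_v^{\le D}$ is a subquotient of $Z_v\wr\Sy_d$ whenever $p=0$ or $p>p_0$.
\end{prop}
(Proof) First let $k={\mathbb Q}$. We choose new values $N=D+1$ and $d=1+vND$,
and put $V_i=k^N$ for $1\le i\le v$. The matrix algebra
${\mathfrak a}=M_N(Z_v)$ decomposes as ${\mathfrak l}\oplus X$, where
\[
{\mathfrak l}=\bigoplus_i\End(V_i),\qquad
X=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad X^2=0 .
\]
Let ${\mathcal T}=({\mathfrak a}^{\otimes d})^{\Sy_d}$, graded by the degree in
$X$. This is the endomorphism algebra of the right $Z_v\wr\Sy_d$-module
$(Z_v^N)^{\otimes d}$. The module is free over $Z_v^{\otimes d}$, hence
projective, since we are in characteristic zero. So ${\mathcal T}$ is a
subquotient of $Z_v\wr\Sy_d$. Moreover ${\mathcal T}$ is a quotient of the
enveloping algebra $U({\mathfrak a})=\Sym(X)\,U({\mathfrak l})$. Indeed, it is
spanned by the tensors $a^{\otimes d}$, and by Newton's identities these are
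polynomials in the images of $a,a^2,\dots\in{\mathfrak a}$.

The algebra ${\mathcal T}_0$ is semisimple. Its simple modules are the simple
polynomial modules of degree $d$ for $L=\prod_iGL(V_i)$. Put
\[
L_i=V_i\otimes\bigotimes_{j=1}^v(\det V_j)^{\otimes D},
\]
choose idempotents $f_i$ with ${\mathcal T}_0f_i\cong L_i$, and let
$f=\sum f_i$. We have graded surjections of $U({\mathfrak a})$-modules
\begin{equation}\label{surj}
\Sym(X)\otimes L_i\longrightarrow{\mathcal T}f_i .
\end{equation}

We claim that (\ref{surj}) is bijective in each degree $r\le D$. For the left
and right actions of $L$ we have
\[
{\mathcal T}_r\cong\Sym^{d-r}({\mathfrak l})\otimes\Sym^r(X),\qquad
\Sym^{d-r}({\mathfrak l})\cong\bigoplus_EE\otimes E^*,
\]
where $E$ runs through the simple polynomial $L$-modules of degree $d-r$. For
the right action alone, $\Sym^r(X)$ is the dual of a polynomial module $R$ of
degree $r$. Hence
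\[
\dim{\mathcal T}_rf_i=\sum_E\dim E\cdot[R^*\otimes L_i:E].
\]
All entries of all weights of $L_i$ are at least $D\ge r$. So $R^*\otimes L_i$
is polynomial, and the sum equals $\dim\Sym^r(X)\cdot\dim L_i$. This proves the
claim.

Taking endomorphisms of $\bigoplus_i{\mathcal T}f_i/{\mathcal T}_{>D}f_i$, we
obtain
\[
\bigl(f{\mathcal T}f/f{\mathcal T}_{>D}f\bigr)^{\rm op}\cong
\bigoplus_{i,j}\Bigl(\bigl(\Sym(X)/\Sym^{>D}(X)\bigr)\otimes
\Hom(V_i,V_j)\Bigr)^L .
\]
Now $X^*$ is the space of representations of $\Omega_v$ on the spaces $V_i$. The
right hand side is thus the algebra of matrix valued covariants of such
representations, truncated in degree $D$.

By the first fundamental theorem \cite{P}\cite{LP}, the covariants are spanned
by the products of one path with a monomial in traces of oriented cycles. Those
of degree at most $D$ are linearly independent (compare \cite{P}\cite{R}).
Indeed, after complete polarization, different products are supported on
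disjoint sets of contractions. Each contraction involves at most $D+1=N$ copies
of each $V_i$, and in this range the contractions are linearly independent. The
traces are central, so setting them equal to zero gives a surjection onto
$k\Omega_v^{\le D}$. This algebra is isomorphic to its opposite, and the
proposition follows for $k={\mathbb Q}$.

By Lemma \ref{formal}(2), there are now an idempotent $f'$ of $Z_v\wr\Sy_d$ and
a surjection $f'(Z_v\wr\Sy_d)f'\to{\mathbb Q}\Omega_v^{\le D}$. Both algebras
$Z_v\wr\Sy_d$ and ${\mathbb Q}\Omega_v^{\le D}$ have evident integral forms. For
a suitable integer $p_0$, the idempotent is defined over ${\mathbb Z}[1/p_0!]$,
and the map restricts to a surjection over this ring. Extension of scalars to
$k$ finishes the proof.
$\blacksquare$

\begin{thm}\label{linear theorem}
For all positive integers $s,h,b$ there is a $p_0$ with the following property.
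Assume that $p=0$ or $p>p_0$, and that $e\ge\max(4,3s-1)$. Then there is an $n$
such that $H_n$ and $\Hn$ have as a subquotient every linear algebra $B$ with
$s$ simple modules, at most $h$ arrows from any vertex to any vertex, and
$({\rm rad}\,B)^b=0$.

In particular, if $p=0$ and $e\ge4$, every split local algebra is a subquotient
of some $\Hn$.
\end{thm}
(Proof) Put $v=\max(3,3s-2)$, so that $v\le e-1$. Mark the vertices
$1,4,\dots,3s-2$ of $\Omega_v$. The truncation of the path algebra $k\Omega_v$
to the marked vertices is again a path algebra. Its arrows are the paths of
positive length between marked vertices which do not pass through a marked
vertex on the way.

Each marked vertex is adjacent to a pair of neighbouring unmarked vertices, and
consecutive marked vertices are separated by such a pair. A path may go back and
forth within the pair any number of times. So there are infinitely many arrows
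from a marked vertex to itself and to each neighbouring marked vertex. Choose
$h$ arrows for each of these ordered pairs of vertices, and let $z$ be the
greatest length in $\Omega_v$ of a chosen arrow.

Send the chosen arrows onto the arrows of $B$, or to zero if there are too many,
and send all other arrows to zero. We get a surjection onto the basic algebra of
$B$. It kills all paths of length greater than $D=bz$. Thus $B$ is a subquotient
of $k\Omega_v^{\le D}$, where $v$ and $D$ depend only on $s,h,b$. Apply
Proposition \ref{generic}, Corollary \ref{wreath} and Lemma \ref{formal}(1).
$\blacksquare$

\bigskip
We now combine Lemma \ref{free}, Proposition \ref{key} and Corollary
\ref{wreath}, again by means of Lemma \ref{formal}(1). A triangular algebra with
one simple module is Morita equivalent to $k$, so that case is trivial. This
proves our main result, in which nothing is assumed about $k$, $e$ or
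$u_1,\dots,u_m$.

\begin{thm}\label{main theorem}
For all positive integers $s,h$ there is an $n$ such that every triangular
algebra with $s$ simple modules and at most $h$ arrows between any two vertices
is a subquotient of $H_n$ and of $\Hn$.

In particular, if $k$ has characteristic $p>0$, every triangular $k$-algebra is
a subquotient of the group algebra of a symmetric group.
\end{thm}

The theorem also reaches graded modules over algebras with oriented cycles, in
every characteristic. Let $B=\bigoplus_{r\ge0}B_r$, where each $B_r$ is finite
dimensional and $B_0$ is split semisimple. The graded $B$-modules concentrated
in degrees $0,\dots,l$ are the modules over
$\bigoplus_{0\le i\le j\le l}B_{j-i}$, and this algebra is triangular.

Finally, Lemma \ref{formal}(2) and Theorem \ref{Ariki} put the results in terms
of Kleshchev multipartitions.

\begin{cor}
Assume that $q\ne1$ and that the $u_i$ are powers of $q$. Let $B$ be a basic
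algebra with $s$ simple modules which is triangular, or to which Theorem
\ref{linear theorem} applies. Then there are an $n$, distinct Kleshchev
multipartitions $\underline\lambda_1,\dots,\underline\lambda_s$ of $n$, and a
surjection
\[
\End_{\Hn}\bigl(P^{\underline\lambda_1}\oplus\dots\oplus
P^{\underline\lambda_s}\bigr)^{\rm op}\longrightarrow B .
\]
Consequently, consider the Serre quotient of the category of $\Hn$-modules by
all simple modules other than
$D^{\underline\lambda_1},\dots,D^{\underline\lambda_s}$. The category of
$B$-modules is equivalent to a full subcategory of it which is closed under
subobjects and quotients, and the simple $B$-modules correspond to the
$D^{\underline\lambda_i}$.
\end{cor}

\end{document}
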